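# Exact magnetization plateaus and an Ising transition in coupled tetrahedral systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the high-field magnetization process of the $S=1/2$ Heisenberg chain of coupled tetrahedra with unequal inter-tetrahedron couplings $J_3>J_4$, without expanding in any coupling. The solution holds for $J_1>J_2+J_3$ and, if $J_3\le 2J_4$, under the optimal condition $J_1>J_2+J_4$. Above one half of saturation there are infinitely many plateaus, one at each value $1/2+1/(2n)$, and we obtain their ground states and critical fields exactly. The ground state on the 1/2-plateau is that of a transverse-field Ising chain. This plateau therefore contains a continuous transition, at $J_3-J_4=J_2/2$, through which the spin gap stays open.

## I. INTRODUCTION

Frustrated quantum magnets often respond to a strong field through plateaus and jumps. Most exactly known plateau states of Heisenberg models are products of singlets, polarized spins and localized magnons [2–4]. It is natural to ask whether a Heisenberg magnet can be solved on plateaus with richer quantum correlations.

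We study the ring of $N$ tetrahedra considered by Totsuka and Mikeska [1]:

$$
\begin{aligned}
\mathcal H=\sum_j\big[&J_1(\mathbf S_{j,1}\cdot\mathbf S_{j,3}+\mathbf S_{j,2}\cdot\mathbf S_{j,4})+J_2(\mathbf S_{j,1}+\mathbf S_{j,3})\cdot(\mathbf S_{j,2}+\mathbf S_{j,4})\\
&+J_3(\mathbf S_{j,2}\cdot\mathbf S_{j+1,3}+\mathbf S_{j,4}\cdot\mathbf S_{j+1,1})\\
&+J_4(\mathbf S_{j,2}\cdot\mathbf S_{j+1,1}+\mathbf S_{j,4}\cdot\mathbf S_{j+1,3})\big]-HS^z_{\rm tot}.
\end{aligned}\tag{1}
$$

We take $J_2>0$ and $J_3>J_4\ge0$. The opposite order follows by exchanging sites 1 and 3. The magnetization relative to saturation is $m=S^z_{\rm tot}/2N$.

The symmetric model, $J_3=J_4$, conserves the spin of every $J_1$ dimer [5,6]. For strong $J_1$ its magnetization jumps from 0 to 1/2 and from 1/2 to 1 [2,3,7]. Reference [1] used perturbation theory to identify two states at $m=1/2$, one breaking link parity (type I) and one preserving it (type II). It also argued that type I survives for $J_3\ne J_4$ when the tetrahedra are weakly coupled.

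In a related plaquette ladder, plateaus at 1/4 and 3/4 were later found with effective models and numerical methods [8]. Infinite series of plateaus or phases are known in the orthogonal-dimer chain [9] and in mixed diamond chains [10]. There the chain breaks into clusters whose energies are computed numerically or asymptotically. We know of no exact treatment of (1) in a field for $J_3\neq J_4$.

Our aim is (i) to construct an exactly solvable family of eigenstates of (1) and (ii) to prove that it contains the ground states from the 1/2-plateau up to saturation. The pseudo-spin used in (i) goes back to the Heisenberg–Ising chain of Lieb, Schultz and Mattis [11], and was applied to a Heisenberg–Ising ladder in Ref. [12]. In those models Ising bonds are put in by hand, whereas every bond of (1) is isotropic. On our solvable subspace, $\mathcal H$ coincides with the first-order dimer Hamiltonian of Ref. [1], which thus becomes exact for $m\ge1/2$.

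We end this section by regrouping the spins. *Link* $j$ consists of a left dimer $L$, with sites $(j,2),(j,4)$, and a right dimer $R$, with sites $(j+1,3),(j+1,1)$. On each dimer, let $\mathbf T$ and $\mathbf D$ be the sum and the difference of the two spins, in the order listed. The dimer states are the singlet $|s\rangle$ and the triplets $|+\rangle,|0\rangle,|-\rangle$, and $\rho$ is the projector onto the triplets. Put

$$
K=\tfrac12(J_3+J_4),\qquad \Gamma=\tfrac12(J_3-J_4),\qquad g=\tfrac14J_2,\qquad \mu=J_1-H .
$$

Dropping the constant $-3NJ_1/2$, we have

$$
\begin{aligned}
\mathcal H&=\sum_j h_j+J_2\sum_j\mathbf T_{R,j-1}\cdot\mathbf T_{L,j},\\
h&=J_1(\rho_L+\rho_R)+K\,\mathbf T_L\cdot\mathbf T_R+\Gamma\,\mathbf D_L\cdot\mathbf D_R-H(T^z_L+T^z_R).
\end{aligned}\tag{2}
$$

In the Cartesian triplet basis, $D^\alpha|s\rangle=|\alpha\rangle$ and $D^\alpha|\beta\rangle=\delta_{\alpha\beta}|s\rangle$. Thus $\mathbf D_L\cdot\mathbf D_R$ either moves a triplet across the link, or creates or removes a pair of triplets with total spin zero. Although $\rho_L$ and $\rho_R$ are not conserved, $(-1)^{\rho_L+\rho_R}$ is conserved on every link.

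At $H=0$ a link has a quintet at $2J_1+K$, triplets at $2J_1-K$ and $J_1\pm\Gamma$, and two singlets at

$$
J_1-K\pm\sqrt{(J_1-K)^2+3\Gamma^2}. \tag{3}
$$

Since $K\ge\Gamma$, the lower singlet is always the lowest level.

## II. Excitations

### A. Exact states and a bound on all others

We sort the sixteen states of a link into four classes:

- F: the state $|{+}{+}\rangle$.
- O: the states $|{+}s\rangle$ and $|s{+}\rangle$.
- O′: the states $|{+}0\rangle$ and $|0{+}\rangle$.
- Z: the eleven states with $T^z_L+T^z_R\le0$.

In O and O′ we introduce a pseudo-spin, with $\tau^z=+1$ if $|+\rangle$ is on the left and $\tau^z=-1$ if it is on the right. Let $\nu=|+\rangle\langle+|$.

Let $W$ be the space in which every link is in F or O. On $W$, each $J_2$ bond acts as $J_2\nu\nu'$. The link Hamiltonian acts as $2\mu+K$ on F and as $\mu+\Gamma\tau^x$ on O. Hence $W$ is invariant under $\mathcal H$ for all couplings.

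To control the rest of the Hilbert space, put $k=\rho-T^z\ge0$. For any two dimers,

$$
\mathbf T\cdot\mathbf T'\ \ge\ \nu\nu'-k-k'. \tag{4}
$$

This is clear if either dimer is a singlet. For two triplets with $M=T^z+T'^z$ we have $k+k'=2-M$. Equality holds at $M=2$. For $M=1$ we have $\mathbf T\cdot\mathbf T'\ge-1$, and for $M\le0$ we have $\mathbf T\cdot\mathbf T'\ge-2$. This proves (4).

Each dimer belongs to exactly one $J_2$ bond, so (4) gives

$$
\mathcal H\ge\sum_jh'_j+J_2\sum_j\nu_{R,j-1}\nu_{L,j}.
$$

Here $h'$ is $h$ with $J_1$ replaced by $J_1-J_2$ and $H$ by $H-J_2$. The right-hand side conserves the class of every link.

On F and O we have $h'=h$. On O′, using $K-\Gamma=J_4$,

$$
h'=\mu+J_1-J_2+K\tau^x\ \ge\ \mu+\Gamma\tau^x+(J_1-J_2-J_4).
$$

On Z, provided $H\ge J_2$, the Zeeman term of $h'$ is non-negative. Equation (3) then gives $h'\ge-\delta$, where

$$
\delta=\sqrt{(J_1-J_2-K)^2+3\Gamma^2}-(J_1-J_2-K). \tag{5}
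$$

We lower the bound once more by replacing $\nu_L$ and $\nu_R$ by zero on Z links.

Now set $\tau^L=2\nu_L-1$ and $\tau^R=1-2\nu_R$. Both equal $\tau^z$ on O and O′. The pair $(\tau^L,\tau^R)$ is $(+,-)$ on F and $(-,+)$ on Z. If $N_F$, $N_Z$ and $N_{O'}$ count the links of each class, then

$$
J_2\sum_j\nu_{R,j-1}\nu_{L,j}=g\sum_j(1-\tau^R_{j-1}\tau^L_j)+2g(N_F-N_Z).
$$

With the abbreviations

$$
x=H-J_1-\tfrac12J_2-K,\qquad \kappa=K-\delta,
$$

we arrive at the comparison Hamiltonian

$$
\begin{aligned}
\mathcal H_c={}&N\mu-xN_F+(x+\kappa)N_Z+(J_1-J_2-J_4)N_{O'}\\
&+g\sum_j(1-\tau^R_{j-1}\tau^L_j)+\Gamma\sum_{j\in O,O'}\tau^x_j .
\end{aligned}\tag{6}
$$

*For $H\ge J_2$ we have $\mathcal H\ge\mathcal H_c$, and the two operators coincide on their common invariant subspace $W$.*

### B. Energies of Ising strings

The F and Z links cut the second line of (6) into independent strings. A string of length $n\ge1$ has $n$ bonds and $n-1$ free spins:

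$$
g\sum_{i=1}^n(1-\tau^z_{i-1}\tau^z_i)+\Gamma\sum_{i=1}^{n-1}\tau_i^x .
$$

Its end spins $\tau_0$ and $\tau_n$ are fixed. They are opposite between two F links or two Z links, and equal between an F link and a Z link. We call the corresponding ground-state energies $U_n$ and $V_n$. The sign of $\Gamma$ can be reversed by a rotation, so these ground states are unique by the Perron–Frobenius theorem.

#### 1. Free-fermion expressions

In the bond variables $\sigma^z_i=\tau^z_{i-1}\tau^z_i$, the string is an open Ising chain with transverse field $g$ and coupling $\Gamma$. Its fermion energies are $2\lambda_l$, where $\lambda_1<\dots<\lambda_n$ are the singular values of the $n\times n$ matrix $G$ with $g$ on the diagonal and $\Gamma$ just above it [11,13].

The vacuum has $\prod_i\sigma^z_i=1$. This holds at $\Gamma=0$, and no $\lambda_l$ ever vanishes because $\det G=g^n$. Opposite ends require an odd number of fermions. Therefore

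$$
V_n=ng-\sum_l\lambda_l,\qquad U_n=V_n+2\lambda_1. \tag{7}
$$

The determinants $P_n=\det(\omega^2+G^TG)$ obey

$$
P_{n+1}=(\omega^2+g^2+\Gamma^2)P_n-g^2\Gamma^2P_{n-1},\qquad P_0=1,\quad P_1=\omega^2+g^2 .
$$

Let $z_+>z_-$ be the characteristic roots. For $\omega>0$, both $g^2$ and $\Gamma^2$ lie strictly between them. Hence

$$
P_n=z_+^n\,[w+(1-w)\eta^n],\qquad w=\frac{z_+-\Gamma^2}{z_+-z_-},\qquad \eta=\frac{z_-}{z_+},
$$

with $0<w<1$ and $0<\eta<1$.

The bulk energy per link is

$$
\varepsilon=g-\frac1\pi\int_0^\pi\lambda(q)\,dq,\qquad \lambda(q)=\sqrt{g^2+\Gamma^2-2g\Gamma\cos q}.
$$

Define $u_n=U_n-n\varepsilon$ and $v_n=V_n-n\varepsilon$. The identities $\pi\lambda=\int_0^\infty\ln(1+\lambda^2/\omega^2)\,d\omega$ and $\pi\ln z_+=\int_0^\pi\ln[\omega^2+\lambda(q)^2]\,dq$ give

$$
v_n=-\frac1\pi\int_0^\infty\ln[w+(1-w)\eta^n]\,d\omega . \tag{8}
$$

Since $V_1=0$, it follows that

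$$
0<-\varepsilon=v_1<v_2<\dots<v_\infty<\infty. \tag{9}
$$

The uncut Ising ring has ground-state energy $E_N=Ng-\sum_q\lambda(q)$, with antiperiodic momenta [13]. Using $\prod_q[\omega^2+\lambda(q)^2]=z_+^N(1+\eta^{N/2})^2$, we find

$$
E_N-N\varepsilon=-\frac2\pi\int_0^\infty\ln(1+\eta^{N/2})\,d\omega . \tag{10}
$$

This is negative and tends to zero as $N\to\infty$.

#### 2. Long strings

For $\Gamma\le g$, the recursion gives $\lambda_l=\lambda(q_l)$, where $q_l\in(0,\pi)$ solves $g\sin(n+1)q=\Gamma\sin nq$.

If $\Gamma<g$, then $q_1\simeq\pi/n$. Also $v_\infty-v_n$ is exponentially small by (8), because $w\ge1-\Gamma^2/g^2$ and $\eta\le\Gamma^2/g^2$.

If $\Gamma=g$, then $q_l=(2l-1)\pi/(2n+1)$, and summing gives

$$
U_n=g\Big(n+1-\frac1{\sin\theta_n}+4\sin\theta_n\Big),\qquad \theta_n=\frac{\pi}{4n+2}. \tag{11}
$$

If $\Gamma>g$, put $C=(\Gamma^2-g^2)/\Gamma$. The explicit inverse of $G$ gives $\sum_l\lambda_l^{-2}\simeq C^{-2}(\Gamma/g)^{2n}$. All singular values except $\lambda_1$ are at least $\Gamma-g$, so $\lambda_1\simeq C(g/\Gamma)^n$. Moreover, $(1-w)/w=(\Gamma^2-z_-)^2/(\Gamma\omega)^2$. Rescaling $\omega$ by $(g/\Gamma)^n$ in (8) and using dominated convergence gives $v_\infty-v_n\simeq C(g/\Gamma)^n$.

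In all three cases $u_n$ converges to

$$
u_\infty=2\max(g-\Gamma,0)-\frac1\pi\int_0^\infty\ln w\,d\omega\ >\ |\varepsilon|, \tag{12}
$$

and

$$
u_n-u_\infty\simeq
\begin{cases}
\pi^2g\Gamma/[(g-\Gamma)n^2] & \Gamma<g,\\
23\pi g/(24n) & \Gamma=g,\\
C(g/\Gamma)^n & \Gamma>g .
\end{cases}\tag{13}
$$

#### 3. Strict convexity

That no plateau is skipped will follow from

$$
U_{n-1}-2U_n+U_{n+1}>0\qquad(n\ge2,\ \ g,\Gamma>0). \tag{14}
$$

To prove this, take the string of length $n+1$ with $\tau_0=-1$ and $\tau_{n+1}=+1$. Add the pinning term

$$
a\,\frac{1+\tau^z_1}2+b\,\frac{1-\tau^z_n}2,
$$

and let $E(a,b)$ be the ground-state energy. The ground state is non-degenerate, so $E$ is real analytic on $\mathbb R^2$.

By the Trotter formula, the partition function is a limit of those of classical Ising ferromagnets in site-dependent fields [14]. In such a ferromagnet, increasing functions of the spins are positively correlated (the FKG inequality [15]). Here $a$ multiplies an increasing function and $b$ a decreasing one. The mixed second differences of the free energy are therefore non-negative. This property survives the Trotter and zero-temperature limits, so $\partial_a\partial_bE\ge0$.

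Pinning an end spin shortens the string by one bond. Thus $E(0,0)=U_{n+1}$, $E(\infty,0)=E(0,\infty)=U_n$ and $E(\infty,\infty)=U_{n-1}$, which gives

$$
U_{n-1}-2U_n+U_{n+1}=\int_0^\infty\!\!\int_0^\infty\partial_a\partial_bE\,da\,db\ \ge\ 0 .
$$

Suppose that equality held. Then $\partial_a\partial_bE$ would vanish on the quadrant, and by analyticity everywhere. This would give

$$
E(t,t)+E(-t,-t)=E(t,-t)+E(-t,t).
$$

Add $2t$ to both sides and let $t\to\infty$. The left side tends to $U_{n-1}+(U_{n-1}+4g)$, and the right side to $2(V_{n-1}+2g)$. Hence $U_{n-1}=V_{n-1}$, which contradicts (7). This proves (14).

A strictly convex convergent sequence decreases strictly, so $u_n>u_\infty$. Its differences are decreasing and summable, so $n(u_n-u_{n+1})\to0$. Consequently the numbers

$$
x_n=(n+1)U_n-nU_{n+1}=u_n+n(u_n-u_{n+1}) \tag{15}
$$

decrease strictly to $u_\infty$, with $x_{n-1}-x_n=n(U_{n-1}-2U_n+U_{n+1})$.

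## III. Magnetization Process

From now on we assume

$$
J_1>J_2+J_4\qquad\text{and}\qquad \kappa+2|\varepsilon|>0 . \tag{16}
$$

By (5), $\kappa\ge0$ is equivalent to $2K(J_1-J_2)\ge K^2+3\Gamma^2$. A sufficient condition for (16) is therefore

$$
J_1-J_2>\max\Big\{J_4,\ \frac{J_3^2-J_3J_4+J_4^2}{J_3+J_4}\Big\}.
$$

The right-hand side never exceeds $J_3$, and it equals $J_4$ when $J_3\le2J_4$. The ratios $J_3/J_2$ and $J_4/J_2$ need not be small.

Define the fields

$$
\begin{aligned}
H_n&=J_1+\tfrac12J_2+K+(n+1)U_n-nU_{n+1},\\
H_\infty&=J_1+\tfrac12J_2+K+u_\infty,\\
H_*&=J_1+\tfrac12J_2+\delta-u_\infty ,
\end{aligned}\tag{17}
$$

and put $H_0=\infty$. The $H_n$ decrease strictly to $H_\infty$. By (12) and (16), $H_\infty-H_*=\kappa+2u_\infty>0$.

Our main result is the following.

**(a)** *Let $n\ge1$ and $H_n<H<H_{n-1}$, and let $N$ be a sufficiently large multiple of $n$. Then $\mathcal H$ has exactly $n$ ground states. In each, every $n$-th link is $|{+}{+}\rangle$, and the links in between form Ising strings in their ground state. The magnetization and the energy per tetrahedron are*

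$$
m=\frac12+\frac1{2n},\qquad e_0=\mu+\frac{U_n-x}{n}.
$$

*The gap above these states is bounded below uniformly in $N$.*

**(b)** *Let $H_*<H<H_\infty$. For every $N\geq 2$, the ground state has $m=1/2$ and is the ground state of*

$$
N\mu+\frac{J_2}{4}\sum_j(1-\tau^z_j\tau^z_{j+1})+\frac{J_3-J_4}{2}\sum_j\tau^x_j , \tag{18}
$$

*with all links in class O. Every eigenstate orthogonal to this sector has excitation energy at least*

$$
\Delta=\min\{H_\infty-H,\ H-H_*,\ \kappa+2|\varepsilon|,\ J_1-J_2-J_4\}>0 .
$$

### A. Determination of the ground states

We first check that the bound of Section II A applies. We have $u_\infty<u_1=2g-\varepsilon\le2g+\Gamma$. Also $\delta\ge\sqrt3\,\Gamma+K-(J_1-J_2)$. Together these give $H_*>J_1+\delta-\Gamma>J_2$.

It is thus enough to minimize $\mathcal H_c$ and verify that its minimizers lie in $W$. Fix a pattern of link classes and write its lowest energy as $N(\mu+\varepsilon)+X$. If the pattern contains an F or a Z, then

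$$
X=-xN_F+(x+\kappa)N_Z+(J_1-J_2-J_4)N_{O'}+\sum_{\rm strings}(u_l\ \text{or}\ v_l),
$$

where the string lengths $l$ add up to $N$. Note that $x+\kappa+u_\infty=H-H_*>0$. There are three cases.

1. **Neither F nor Z occurs.** Then $X=E_N-N\varepsilon+(J_1-J_2-J_4)N_{O'}$.

2. **Z occurs but F does not.** There are $N_Z$ strings, all with opposite ends. Hence $X\ge N_Z(H-H_*)$.

3. **F occurs.** Cut the ring just before each F, obtaining cells. Apart from the positive O′ terms, a cell of length $l$ without Z contributes $u_l-x$.

   A cell with $p\ge1$ links of class Z contains two strings with equal ends and $p-1$ strings with opposite ends. By (9) and $u_l>u_\infty$, it contributes at least

$$
-x+p(x+\kappa)+(p-1)u_\infty+2|\varepsilon|=\kappa+2|\varepsilon|+(p-1)(H-H_*)>0 . \tag{19}
$$

For $H<H_\infty$, every cell without Z has $u_l-x>H_\infty-H>0$. Since $E_N<N\varepsilon$, every pattern other than the all-O pattern lies at least $\Delta$ above the ground state of (18). This proves (b).

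For (a), put $f_l=(u_l-x)/l$. Then

$$
f_{l+1}-f_l=\frac{x-x_l}{l(l+1)} .
$$

The field range in (a) is $x_n<x<x_{n-1}$, with $x_0=\infty$. In this range $f_l$ has its unique minimum at $l=n$. The minimum is negative, because $f_l$ increases to zero for $l\ge n$.

In case 3, write $X-Nf_n$ as a sum over cells:

- A cell of length $n$ without Z contributes zero.
- A cell of length $l\ne n$ without Z contributes $l(f_l-f_n)$. This is positive and diverges with $l$, so it has a positive minimum.
- A cell containing Z contributes at least $\kappa+2|\varepsilon|$, by (19).
- Each O′ link adds $J_1-J_2-J_4$.

In cases 1 and 2, Eq. (10) shows that $X-Nf_n\ge N|f_n|-o(1)$.

For large $N$, the minimizing patterns are therefore the $n$ translates of the periodic pattern, and they lie in $W$. All other patterns cost an energy bounded below independently of $N$. The same is true of excitations of the finite strings. Since $\mathcal H\ge\mathcal H_c$, with equality on $W$, these conclusions hold for $\mathcal H$. A cell of length $n$ carries $S^z=n+1$, which completes the proof of (a).

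At $H=H_n$, the same argument shows that the ground states are all tilings of the ring by cells of lengths $n$ and $n+1$. The residual entropy per tetrahedron is $\ln\xi$, where $\xi>1$ solves $\xi^{n+1}=\xi+1$.

### B. Critical fields and optimality

From $U_1=2g$ and $U_2=2g-\Gamma$, the saturation field is

$$
H_1=J_1+J_2+J_3 .
$$

The plateau just below it, at $m=3/4$, is a crystal of localized magnons of the kind described in Ref. [4]. For $n\ge3$, the strings contain magnons that interact with each other.

For small $\Gamma/g$, a string holds a single kink hopping on $n$ bonds. At fixed $n$ this gives

$$
H_n=J_1+J_2+K-(J_3-J_4)\Big[(n+1)\cos\frac{\pi}{n+1}-n\cos\frac{\pi}{n+2}\Big]+O(\Gamma^2/J_2).
$$

An arbitrarily small asymmetry thus splits the upper jump of the symmetric model into infinitely many steps.

The first condition in (16) cannot be weakened. The state $\sum_j(T^-_{L,j}-T^-_{R,j})|{\rm F\cdots F}\rangle$ is an eigenstate with energy $H-2J_2-2K$ relative to the polarized state. If $J_1<J_2+J_4$, this energy is negative for $H$ just above $H_1$, and (a) fails at $n=1$. *For $J_3\le2J_4$, the line $J_1=J_2+J_4$ is therefore the exact boundary of the region in which the solution holds.*

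### C. Ising transition on the 1/2-plateau

By (b), the spectrum of $\mathcal H$ at excitation energies below $\Delta$ is exactly that of (18). The observable $\tau^z_j=\rho_{L,j}-\rho_{R,j}$ is odd under reflection about the center of link $j$. Pfeuty's solution [13] then gives three regimes for the infinite chain.

- For $J_3-J_4<J_2/2$, this reflection is spontaneously broken. This is the type-I plateau of Ref. [1], and its order parameter is exactly
$$
|\langle\rho_L-\rho_R\rangle|=\Big[1-\frac{4(J_3-J_4)^2}{J_2^2}\Big]^{1/8}.
$$

- At $J_3-J_4=J_2/2$, the non-magnetic gap closes and $\langle\tau^z_0\tau^z_r\rangle$ decays as $r^{-1/4}$. Changing $S^z_{\rm tot}$ still costs at least $\Delta$, so the plateau keeps a finite width.

- For $J_3-J_4>J_2/2$, the ground state is unique and symmetric, and the gap of (18) is $J_3-J_4-J_2/2$.

The last state is a third kind of 1/2-plateau. It has $(-1)^{\rho_L+\rho_R}=-1$ on every link, whereas the type-II state of Ref. [1] has $+1$.

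The transition also changes the shape of the magnetization curve. The differences $u_n-u_{n+1}$ are monotone, so (13) may be differenced. Then (15) shows that $H_n-H_\infty$ is asymptotic to $u_n-u_\infty$ times $3$, $2$ and $n(1-g/\Gamma)$ in the three regimes. As $H\downarrow H_\infty$,

$$
m-\frac12\simeq
\begin{cases}
\dfrac1{2\pi}\sqrt{\dfrac{(g-\Gamma)(H-H_\infty)}{3g\Gamma}} & \Gamma<g,\\[3mm]
\dfrac{6(H-H_\infty)}{23\pi g} & \Gamma=g,\\[3mm]
\dfrac{\ln(\Gamma/g)}{2\ln[g/(H-H_\infty)]} & \Gamma>g .
\end{cases}
$$

At the critical coupling, (11) and (17) give all the fields $H_n$ in elementary form.

### D. Below the 1/2-plateau

Links with two singlets are mixed with triplet pairs, so for $m<1/2$ we obtain bounds rather than exact states. Put $y=J_1+J_2/2-H$ and $\varphi(y)=\inf_n(u_n-y)/n\le0$. For $J_2\le H\le H_\infty$, the energy per tetrahedron of the infinite chain satisfies

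$$
\varphi(y+\delta)\ \le\ e_0-\mu-\varepsilon\ \le\ \varphi(y). \tag{20}
$$

The upper bound follows from trial states with $|ss\rangle$ on every $n$-th link and O strings in between.

For the lower bound, cut the ring before each Z and use $x+\kappa=-(y+\delta)$. A cell of length $l$ without F contributes at least $u_l-y-\delta$. A cell with $p\ge1$ links of class F contributes at least $\kappa+2|\varepsilon|+(p-1)(u_\infty-x)>0$. Patterns without Z have $X\ge E_N-N\varepsilon$. These estimates give (20).

Together with (b), this places the lower edge of the 1/2-plateau in $[H_*-\delta,H_*]$. Furthermore, suppose that $t>0$, $H-t\ge J_2$ and $[y-t,\,y+t+\delta]\subset[x_n,x_{n-1}]$. Concavity of $e_0$ in $H$ and (20) then give

$$
\Big|m-\Big(\frac12-\frac1{2n}\Big)\Big|\le\frac{\delta}{2nt}.
$$

Since $\delta\to0$ as $J_1\to\infty$, the lower half of the curve converges in the dimer limit to the mirror image of the staircase in (a).

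## IV. Summary and Discussion

We have solved the tetrahedral chain with $J_3>J_4$, under condition (16), for all fields above $H_*$. The ground states are listed in Table I.

| $m$ | Field range | Link pattern | Ground states |
|---|---|---|---|
| $1$ | $H>H_1$ | F | 1 |
| $3/4$ | $H_2<H<H_1$ | FO | 2 |
| $2/3$ | $H_3<H<H_2$ | FOO | 3 |
| $1/2+1/(2n)$ | $H_n<H<H_{n-1}$ | FO$^{n-1}$ | $n$ |
| $1/2$ | $H_*<H<H_\infty$ | O | those of (18) |

*Table I. Exact ground states. Each link pattern is repeated periodically.*

The perturbative type-I plateau of Ref. [1] is replaced by an exact state, which loses its broken symmetry continuously at $J_3-J_4=J_2/2$. Between this plateau and saturation, every fraction $(n+1)/2n$ appears as a plateau of nonzero width. These results rest on the invariant subspace $W$, the bond inequality (4), and the strict convexity (14).

Two questions remain open. We have not shown that the steps below $m=1/2$ are exactly flat at finite $J_1$. We also have not determined the ground states when (16) fails. That region contains the first-order transition to the type-II plateau proposed in Ref. [1].
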